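# A SHORT PROOF OF THE MINIMAX AND ADAPTATION THEOREMS FOR PERIODIC GAUSSIAN REGULARIZATION

Claude

*Autonomous unpublished manuscript*

Lin and Brown (2004) showed that regularization with the periodic Gaussian kernel is asymptotically minimax over two classes of very smooth functions and rate optimal over Sobolev classes, and that it remains so when tuned by Mallows' $C_p$. Their argument relies on Pinsker's theorem and on Kneip's oracle inequality. We give a self-contained proof of all five of their theorems that uses neither. The risk calculations follow from a comparison of the estimator with a truncated Fourier series. Adaptation follows from one moment bound and the fundamental theorem of calculus. The proof also corrects one statement. The Sobolev constant they give for the data-driven estimator is valid only as an upper bound, and we find the exact, smaller value.

**1. Introduction.** Regularization estimates a function by balancing fit to the data against a roughness penalty. For $2\pi$-periodic functions, the penalty attached to the periodic Gaussian kernel of width $\omega>0$ [Smola, Schölkopf and Müller (1998)] is

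$$J(f)=\sum_{k=0}^\infty\frac{\omega^{2k}}{2^kk!}\int_{-\pi}^{\pi}[f^{(k)}(t)]^2\,dt=\sum_{j}\beta(j)\theta_j^2,\qquad \beta(x)=e^{\omega^2x^2/2}.$$

Here $\theta_j$, $j\in\mathbb Z$, are the coefficients of $f$ in the orthonormal trigonometric basis. Cosines have positive indices and sines negative ones, so that $|j|$ is the frequency. Observing $f$ in white noise amounts to observing

$$(1)\qquad y_j=\theta_j+n^{-1/2}\xi_j,\qquad j\in\mathbb Z,$$

with independent $N(0,1)$ variables $\xi_j$. Least squares with the penalty $\lambda J$ gives

$$(2)\qquad \hat\theta_j=\tau_jy_j,\qquad \tau_j=(1+\lambda\beta(j))^{-1},$$

and the risk of this estimator is

$$(3)\qquad R_\lambda(\theta)=E\|\hat\theta-\theta\|^2=n^{-1}\sum_j\tau_j^2+\sum_j(1-\tau_j)^2\theta_j^2 .$$

The parameter spaces are ellipsoids $\Theta=\{\theta:\sum_j\rho(j)\theta_j^2\le Q\}$. The weights

$$\rho(x)=e^{\omega^2x^2/2},\qquad \rho(x)=e^{\alpha|x|},\qquad \rho(x)=1+|x|^{2m}$$

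define, respectively, the infinite-order Sobolev ellipsoid $H_\omega^\infty(Q)$, the analytic ellipsoid $A_\alpha(Q)$ and the Sobolev ellipsoid $H^m(Q)$. The numbers $Q$, $\alpha$ and $m$ are positive.

Lin and Brown (2004) studied the maximum risk of (2) over these sets in five theorems. The last of them collects the other four into a statement about the estimator tuned by $C_p$ [Mallows (1973)]. Their minimax lower bound comes from the theorem of Pinsker (1980). They obtain the variance from the asymptotics of an integral, and the Sobolev bias from the asymptotics of a critical point. For adaptation they quote the oracle inequality of Kneip (1994).

We know of no other proof of these theorems, but the last ingredient has been revisited several times. Künzel, Pollard and Yang (2014) reworked Kneip's proof using exponential bounds, packing numbers and stratified chaining. Golubev (2010) treated related problems through ordered processes, and Bellec and Yang (2019) used generic chaining for an aggregation procedure. Cavalier, Golubev, Picard and Tsybakov (2002) considered finite families of estimators. Arlot and Bach (2011) allowed a continuum of ridge parameters, with a remainder of order $n^{-1}\log n$, which is not negligible for the very smooth classes above.

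Our proof rests on two observations. First, the weights $\tau_j$ differ from those of a truncated series by a bounded total amount, uniformly in $\lambda\le1$. This gives one risk bound for all three ellipsoids. Second, differentiation in $\log\lambda$ preserves the form of the random errors in the loss and in the $C_p$ criterion. A moment bound at each fixed $\lambda$ can therefore be integrated into a bound that is uniform in $\lambda$, with no discretization or chaining.

The tools themselves are classical, and we prove what we use. The lower bound combines an inscribed cube [see Donoho, Liu and MacGibbon (1990)] with the van Trees inequality [see Gill and Levit (1995)]. The bias bound is the qualification argument of regularization theory [Mathé and Pereverzev (2003)]. Comparing both the loss and the criterion with the risk is the strategy of Li (1986, 1987) and Kneip (1994). For discrete families, Li (1987) used the moment bounds of Whittle (1960) and summed negative powers of the risk. We replace that sum by an integral, using the familiar bound of a function by the integral of its derivative.

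Sections 2–4 state the theorems, numbered as in Lin and Brown (2004). Section 5 discusses them, and Section 6 contains the proofs. We write $a_n\sim b_n$ when $a_n/b_n\to1$. The letter $C$ denotes constants that depend only on the kernel widths in use.

**2. The infinite-order Sobolev ellipsoid.** The first theorem gives the benchmark.

THEOREM 1. *In model* (1), *with the infimum taken over all estimators,*

$$\inf_{\tilde\theta}\sup_{\theta\in H^\infty_\omega(Q)}E\|\tilde\theta-\theta\|^2\sim2\sqrt2\,\omega^{-1}n^{-1}(\log n)^{1/2}.$$

For $0<\lambda\le1$, define the cut-off frequency $N$ by $\lambda\beta(N)=1$, that is,

$$N=\omega^{-1}\{2\log(1/\lambda)\}^{1/2}.$$

The estimator (2) behaves like the Fourier series truncated at $N$.

LEMMA 1. *For all $N\ge0$,*

$$(4)\qquad |\tau_j-\mathbb 1_{(|j|\le N)}|\le e^{-\omega^2(|j|-N)^2/2},$$

$$(5)\qquad \Big|\sum_j\tau_j^2-2N\Big|\le C,\qquad \sum_j\tau_j(1-\tau_j)\le C.$$

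*For each of the three ellipsoids, and all $N$ above a threshold depending only on $\omega$ and $\rho$,*

$$(6)\qquad \sup_{\theta\in\Theta}R_\lambda(\theta)\le\frac{2N+C}{n}+\frac{Q}{\rho(N)}.$$

THEOREM 2. *If $\log(1/\lambda)\sim\log n$ and $\lambda=o(n^{-1}(\log n)^{1/2})$, then*

$$\sup_{\theta\in H^\infty_\omega(Q)}R_\lambda(\theta)\sim2\sqrt2\,\omega^{-1}n^{-1}(\log n)^{1/2}.$$

*The infimum of the left side over $\lambda$ has the same asymptotic value.*

**3. Finite-order Sobolev and analytic ellipsoids.** The same lemma applies when the penalty assumes more smoothness than the function has.

THEOREM 3. *For every real $m>0$,*

$$(7)\qquad \inf_\lambda\sup_{\theta\in H^m(Q)}R_\lambda(\theta)\sim(2m+1)m^{-2m/(2m+1)}Q^{1/(2m+1)}n^{-2m/(2m+1)}.$$

*Any $\lambda$ with $\log(1/\lambda)/\omega^2\sim(mnQ)^{2/(2m+1)}/2$ attains this value asymptotically.*

THEOREM 4. *We have*

$$\inf_\lambda\sup_{\theta\in A_\alpha(Q)}R_\lambda(\theta)\sim\inf_{\tilde\theta}\sup_{\theta\in A_\alpha(Q)}E\|\tilde\theta-\theta\|^2\sim2\alpha^{-1}n^{-1}\log n.$$

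*The choice $\log(1/\lambda)/\omega^2=(\log n)^2/(2\alpha^2)$ attains this value asymptotically.*

REMARK 1. Lin and Brown write the analytic weight as $e^{\alpha l}$. Their constant and their choice of $\lambda$ correspond to reading $l$ as the frequency, as we do. If $l$ is instead the position in the basis, the ellipsoid lies between $A_{2\alpha}(Q)$ and $A_{2\alpha}(e^\alpha Q)$, and the results hold with $2\alpha$ in place of $\alpha$.

**4. Data-driven smoothing parameters.** Let $\Omega$ be a fixed finite set of kernel widths. Let $\hat\theta^*$ be the estimator (2) at any measurable minimizer, over $\lambda\in[0,1]$ and $\omega\in\Omega$, of the $C_p$ criterion

$$U=\sum_j\{(\tau_j^2-2\tau_j)y_j^2+2\tau_j/n\}.$$

At $\lambda=0$ the law of large numbers gives $U=+\infty$ almost surely, so this value can be discarded. Write $R^\circ(\theta)$ for the infimum of (3) over $\lambda\in(0,1]$ and $\omega\in\Omega$.

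LEMMA 2. *For every $\theta\in\ell^2$, a minimizer of $U$ exists almost surely, and for $0<\varepsilon\le1/2$,*

$$E\,\big|\,\|\hat\theta^*-\theta\|^2-R^\circ(\theta)\big|\le7\varepsilon R^\circ(\theta)+C\varepsilon^{-7}n^{-1}.$$

THEOREM 5. *For all $\omega\in\Omega$ and all positive $\alpha$, $m$ and $Q$,*

$$(8)\qquad \sup_{\theta\in H^\infty_\omega(Q)}E\|\hat\theta^*-\theta\|^2\sim2\sqrt2\,\omega^{-1}n^{-1}(\log n)^{1/2},$$

$$(9)\qquad \sup_{\theta\in A_\alpha(Q)}E\|\hat\theta^*-\theta\|^2\sim2\alpha^{-1}n^{-1}\log n,$$

$$(10)\qquad \sup_{\theta\in H^m(Q)}E\|\hat\theta^*-\theta\|^2\sim2(m+\tfrac12)^{1/(2m+1)}Q^{1/(2m+1)}n^{-2m/(2m+1)}.$$

REMARK 2. Lin and Brown state (10) with the right side of (7). Their proof bounds $\sup_\theta\inf_\lambda$ by $\inf_\lambda\sup_\theta$, and so establishes an upper bound only. The right side of (10) equals that of (7) multiplied by

$$\{2m/(2m+1)\}^{2m/(2m+1)}<1.$$

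Thus (10) implies their upper bound and shows that it is not an asymptotic equality. No single $\theta$ is least favorable for every $\lambda$, and $C_p$ takes advantage of this. For comparisons of the same type for truncated series, up to constant factors, see Donoho, Liu and MacGibbon (1990) and Ding and Mathé (2017).

**5. Summary and discussion.** The upper bounds in Theorems 2–4 are three substitutions in (6). A single prior gives both minimax lower bounds. Pinsker's theorem is unnecessary because a very smooth ellipsoid contains a cube of nearly the full effective dimension whose side is much larger than the noise level.

Lemma 2 is narrower than Kneip's inequality, which covers all ordered smoothers and has $\varepsilon^{-1}$ in place of $\varepsilon^{-7}$. Nothing is lost in Theorem 5, since every risk there is of larger order than $n^{-1}$.

The correction in (10) favors the method. Lin and Brown measure efficiency over $H^m(Q)$ by the ratio of sample sizes needed to match the minimax risk. On that scale, (7) gives $2m^2/\{(m+1)(2m+1)\}$ and (10) gives $m/(m+1)$. The data-driven estimator therefore has efficiency $1/2$ rather than $1/3$ when $m=1$, and $2/3$ rather than $8/15$ when $m=2$.

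**6. Proofs.**

PROOF OF LEMMA 1. The left side of (4) equals

$$\min(\tau_j,1-\tau_j)=(1+e^{\omega^2|j^2-N^2|/2})^{-1},$$

and $|j^2-N^2|\ge(|j|-N)^2$. This proves (4). The sum of (4) over $j$ is at most $4\sum_{k\ge0}e^{-\omega^2k^2/2}$, and the number of $j$ with $|j|\le N$ is within $1$ of $2N$. Since squaring is $2$-Lipschitz on $[0,1]$, (5) follows.

The continuous function $\beta/\rho$ is either constant or eventually increasing to infinity. For large $N$, its maximum on $[0,N]$ is therefore attained at $N$. Using this for $|j|\le N$, and the monotonicity of $\rho$ for $|j|>N$, we get

$$(1-\tau_j)^2\le\min\{1,\beta(j)/\beta(N)\}\le\rho(j)/\rho(N).$$

Inserting this and (5) in (3) gives (6). □

PROOF OF THEOREMS 1, 2 AND 4. Define $M>0$ by $\rho(M)=n$. Thus $M=\omega^{-1}(2\log n)^{1/2}$ for $H^\infty_\omega(Q)$ and $M=\alpha^{-1}\log n$ for $A_\alpha(Q)$. In both cases the asserted risk is $2M/n$. The stated choices of $\lambda$ satisfy $N\sim M$ and $1/\rho(N)=o(M/n)$, so (6) bounds their maximum risk by $(1+o(1))2M/n$. It remains to show that no estimator does better.

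Fix $0<\delta<1$, and put

$$d=\lfloor(1-\delta)M\rfloor,\qquad h^2=\frac{Q}{(2d+1)n^{1-\delta}}.$$

Then $nh^2\to\infty$. Give the $\theta_j$ with $|j|\le d$ independent priors with density $p(t)=h^{-1}\cos^2(\pi t/(2h))$ on $[-h,h]$, and set the other coordinates to zero. Since $\rho(d)\le n^{1-\delta}$, this prior is supported in $\Theta$.

For $|j|\le d$, the derivative in $\theta_j$ of the log joint density of $(\theta_j,y_j)$ is

$$D_j=n(y_j-\theta_j)+p'(\theta_j)/p(\theta_j),\qquad\text{with}\quad ED_j^2=n+\pi^2/h^2.$$

The other observations are independent of $(\theta_j,y_j)$, and $p(\pm h)=0$. For any estimator with finite Bayes risk, integration by parts in $\theta_j$ therefore gives $E(\tilde\theta_j-\theta_j)D_j=1$. By the Cauchy–Schwarz inequality, $E(\tilde\theta_j-\theta_j)^2\ge1/ED_j^2$. The maximum risk is thus at least

$$\frac{2d+1}{n+\pi^2/h^2}\sim(1-\delta)\frac{2M}{n}.$$

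Let $\delta\to0$. □

PROOF OF THEOREM 3. The function $g(N)=2N/n+QN^{-2m}$ is minimized at $M=(mnQ)^{1/(2m+1)}$, and $g(M)$ is the right side of (7). The stated choice of $\lambda$ means $N\sim M$, so (6) gives the upper bound.

For the lower bound, we need only consider sequences $\lambda$ whose maximum risk tends to zero. The point with $\theta_0^2=Q$ has squared bias $Q\lambda^2/(1+\lambda)^2$, so $\lambda\to0$ and $N\to\infty$. Now take the point whose only nonzero coordinate is at $j=\lceil N+N^{1/2}\rceil$, with $\theta_j^2=Q/\rho(j)\sim QN^{-2m}$. By (4), $\tau_j\to0$. By (3) and (5), the risk at this point is

$$(1+o(1))g(N)\ge(1+o(1))g(M).\qquad\square$$

PROOF OF LEMMA 2. Fix $\omega\in\Omega$, and regard all quantities as functions of $s=\log(1/\lambda)\ge0$. Put

$$\bar\tau_j=1-\tau_j,\qquad z_j=n^{1/2}\theta_j,\qquad \sigma_j^2=\tau_j^2+\bar\tau_j^2z_j^2,\qquad r=\sum_j\sigma_j^2=nR_\lambda(\theta).$$

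We have $\tau_j'=\tau_j\bar\tau_j$, and $\tau_j\ge1/2$ for $|j|\le N$. Hence

$$(11)\qquad |r'|\le2r,\qquad r\ge\tfrac14\max(1,N)\ge C^{-1}(1+s)^{1/2}.$$

Let $L=n\|\hat\theta-\theta\|^2$ and $V=nU+\sum_j(z_j^2+2z_j\xi_j)$. The added series converges almost surely and does not depend on $(s,\omega)$, so $V$ and $U$ have the same minimizers. Expanding the squares gives

$$L-r=\sum_j\{\tau_j^2(\xi_j^2-1)-2\tau_j\bar\tau_jz_j\xi_j\},$$

$$V-r=\sum_j\{(\bar\tau_j^2-1)(\xi_j^2-1)+2\bar\tau_j^2z_j\xi_j\}.$$

Let $\Delta$ be either series. Each differentiated term contains the factor $\tau_j\le e^s/\beta(j)$, so almost surely $\Delta$ is continuously differentiable term by term. Because $\tau_j'=\tau_j\bar\tau_j$, both $\Delta$ and $\Delta'$ have the form

$$\sum_j\{a_j(\xi_j^2-1)+b_jz_j\xi_j\},\qquad |a_j|\le2\tau_j,\quad|b_j|\le2\bar\tau_j,$$

with nonrandom $a_j$ and $b_j$. The summands are independent and centered, with $L^8$ norms at most $C\sigma_j$. It follows that

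$$(12)\qquad E\Delta^8+E(\Delta')^8\le Cr^4.$$

Indeed, expand the eighth power of a partial sum and group the products by their pattern of equal indices. A pattern in which some index occurs only once contributes zero. Each of the finitely many other patterns, with multiplicities $k_i\ge2$ adding to $8$, contributes at most $C\prod_i\sum_j\sigma_j^{k_i}\le Cr^4$. Fatou's lemma extends the bound to the full series.

Now let $F=\Delta^8/r^7$. By (11) and the inequality $8u^7v\le7u^8+v^8$,

$$|F'|\le\{21\Delta^8+(\Delta')^8\}/r^7.$$

The fundamental theorem of calculus, (12) and (11) then give

$$E\sup_{s\ge0}F\le EF(0)+\int_0^\infty E|F'|\,ds\le Cr(0)^{-3}+C\int_0^\infty r^{-3}\,ds\le C.$$

Let $W$ be the largest of these suprema over the two choices of $\Delta$ and over $\omega\in\Omega$. Then $EW\le C$. Put $\eta=\varepsilon^{-7}W$. If $|\Delta|>\varepsilon r$, then $|\Delta|\le\varepsilon^{-7}F$. Therefore, simultaneously for all $(s,\omega)$,

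$$(13)\qquad |L-r|\le\varepsilon r+\eta,\qquad|V-r|\le\varepsilon r+\eta.$$

In particular $V\to\infty$ as $s\to\infty$, so a minimizer exists. Mark values at the minimizer with a star, and let $r^\circ=nR^\circ(\theta)$. By (13),

$$(1-\varepsilon)r^*-\eta\le V^*\le(1+\varepsilon)r^\circ+\eta.$$

Hence $0\le r^*-r^\circ\le4(\varepsilon r^\circ+\eta)$, and then $|L^*-r^*|\le\varepsilon r^*+\eta\le3(\varepsilon r^\circ+\eta)$. Add these two bounds, take expectations and divide by $n$. □

PROOF OF THEOREM 5. The right sides of (8)–(10) are of larger order than $n^{-1}$. Letting $n\to\infty$ and then $\varepsilon\to0$ in Lemma 2, we obtain the upper bounds in (8) and (9) from Theorems 2 and 4. The lower bounds hold for every estimator by Theorems 1 and 4.

For (10), Lemma 2 reduces the claim to

$$\sup_{\theta\in H^m(Q)}R^\circ(\theta)\sim\frac{2K}{n},\qquad K=\{(m+\tfrac12)nQ\}^{1/(2m+1)}.$$

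For the upper bound, fix $\omega\in\Omega$, let $0\le x\le K$ and take $N=x+K^{1/2}$. By (4), $(1-\tau_j)^2\le e^{-\omega^2K}$ for $|j|\le x$. Together with (5), this gives

$$R^\circ(\theta)\le\frac{2x}{n}+\sum_{|j|>x}\theta_j^2+o(K/n),$$

uniformly in $x$ and in $\theta\in H^m(Q)$. Average over $x$ with the distribution function $(x/K)^{2m}$ on $[0,K]$. The mean of $x$ is $2mK/(2m+1)$, and the probability that $x<|j|$ is at most $(|j|/K)^{2m}$. Hence

$$R^\circ(\theta)\le\frac{4mK}{(2m+1)n}+\frac{Q}{K^{2m}}+o(K/n)=\frac{2K}{n}+o(K/n).$$

For the lower bound, let $d$ be the largest integer with $\sum_{|j|\le d}\rho(j)\le nQ$. This sum is asymptotic to $d^{2m+1}/(m+\frac12)$, so $d\sim K$. The point $\theta_j=n^{-1/2}\mathbb 1_{(|j|\le d)}$ lies in $H^m(Q)$. For every $\lambda\in(0,1]$ and $\omega\in\Omega$, (5) gives

$$nR_\lambda(\theta)\ge\sum_{|j|\le d}\{\tau_j^2+(1-\tau_j)^2\}=\sum_{|j|\le d}\{1-2\tau_j(1-\tau_j)\}\ge2d-C.$$

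Thus $R^\circ(\theta)\ge(1-o(1))2K/n$ at this point. □
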